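# A contraction proof of the Asensio–Jordá–Kalmes theorem on weighted composition operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\varphi$ be a real polynomial of degree at least two. Asensio, Jordá and Kalmes proved that the operators $f\mapsto\psi\cdot(f\circ\varphi)$, $\psi\in\mathscr O_M(\mathbb R)$, are all power bounded on the Schwartz space if and only if $\varphi$ has no fixed point. They also gave six further equivalent conditions. We prove the whole theorem in about a page, using only calculus. If $\varphi$ has no fixed point, a suitably centred quadratic weight makes each of these operators a strict contraction for a family of norms defining the Schwartz topology. No estimate for derivatives of iterates is needed.

## 1. Introduction

Write $\mathscr S=\mathscr S(\mathbb R)$. Let $\mathscr O_M$ be the algebra of smooth functions all of whose derivatives, including that of order zero, are polynomially bounded. Put
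$$C_{\psi,\varphi}f=\psi\cdot(f\circ\varphi),\qquad C_\varphi=C_{1,\varphi},$$
and let $\varphi_n$ be the $n$-th iterate of $\varphi$, with $\varphi_0=\mathrm{id}$.

The space $\mathcal L_b(\mathscr S)$ consists of the continuous operators on $\mathscr S$, with the topology of uniform convergence on bounded sets. An operator $T$ is *power bounded* if its powers are equicontinuous. Put $T_{[n]}=\frac1n\sum_{k=1}^nT^k$. Then $T$ is *mean ergodic* if $T_{[n]}f$ converges for every $f$, *uniformly mean ergodic* if $T_{[n]}$ converges in $\mathcal L_b(\mathscr S)$, and *Cesàro bounded* if $(T_{[n]})_n$ is bounded in $\mathcal L_b(\mathscr S)$.

The following is the main theorem on polynomial symbols in [1, Theorem 5.10], as corrected in the erratum [2].

**Theorem 1.** *Let $\varphi:\mathbb R\to\mathbb R$ be a polynomial with $\deg\varphi\ge2$. The following are equivalent.*

- (a) *$\varphi$ has no fixed point (and hence has even degree).*
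- (b) *$C_\varphi$ is power bounded.*
- (c) *$C_\varphi$ is (uniformly) mean ergodic.*
- (d) *$C_\varphi^n\to0$ in $\mathcal L_b(\mathscr S)$.*
- (e) *$C_\varphi$ is Cesàro bounded.*
- (f) *$C_{\psi,\varphi}$ is power bounded for every $\psi\in\mathscr O_M$.*
- (g) *$C_{\psi,\varphi}^n\to0$ in $\mathcal L_b(\mathscr S)$ for every $\psi\in\mathscr O_M$.*
- (h) *$C_{\psi,\varphi}$ is (uniformly) mean ergodic for every $\psi\in\mathscr O_M$.*

Conditions (c) and (h) may be read with or without "uniformly". The original statement also allowed weights "of small decay" in (f)–(h), a clause that the erratum removes. Section 3 shows that Theorem 1 already covers every smooth weight for which the operator maps $\mathscr S$ into itself.

### Previous proofs

The simplest complete proof known to us is spread over [1], [2] and [3]. It has four parts.

1. Fernández, Galbis and Jordá [3, Theorem 3.11 and Corollary 3.12] proved that (a)–(d) are equivalent. They reduce power boundedness to bounds on all derivatives of $\varphi_n$, uniform in $n$. After passing to a high iterate of $\varphi$, they obtain these bounds by a double induction with Faà di Bruno's formula. Ariza, Fernández and Galbis [4] later obtained sharper bounds by another Faà di Bruno induction.
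2. For weighted operators, a further induction [1, Lemma 5.6] bounds all derivatives of $\prod_{k<n}\psi\circ\varphi_k$. Both sets of bounds are then inserted into a general criterion for power boundedness.
3. Conditions (g) and (h) are deduced from the Montel property and from mean ergodic theorems for locally convex spaces.
4. The proof of (e)⇒(b) in [1] used a proposition that was withdrawn after errors were pointed out by S. Li. The erratum [2] proves (e)⇒(a) instead, using three cases and the Montel property.

### What is new

We replace parts 1–3, in the direction starting from (a), by one inequality for a single application of the operator. For $c\in\mathbb R$ and $m,p\in\mathbb N_0$ put
$$V(x)=2+(x-c)^2,\qquad J_mf=\max_{0\le j\le m}|f^{(j)}|,\qquad \|f\|_{m,p}=\sup_{\mathbb R}V^pJ_mf .$$
For any fixed $c$, these norms increase with $m$ and $p$ and define the topology of $\mathscr S$.

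**Theorem 2.** *Let $\varphi$ be a real polynomial of degree at least two without real fixed points. There is $c\in\mathbb R$, depending only on $\varphi$, with the following property. For every $\psi\in\mathscr O_M$ and $m\in\mathbb N_0$ there is $p_m$ such that*
$$\|C_{\psi,\varphi}f\|_{m,p}\le\tfrac12\|f\|_{m,p}\qquad(f\in\mathscr S,\ p\ge p_m).$$

To our knowledge, Theorem 2 and the resulting proof of Theorem 1 are new. Choosing a weight that turns an operator into a contraction is a classical device, familiar for example from Lyapunov functions for Markov chains. Our argument for the converse uses the set of bounded orbits, an idea from [3] that also appears in [4, Section 3]. We give it in a form that needs no cases and no compactness in $\mathscr S$.

Section 2 is the entire proof. It uses no result of [1]–[4], and it does not use Faà di Bruno's formula, the uniform boundedness principle, the Montel property or any ergodic theorem.

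## 2. The proof

### Proof of Theorem 2

**Step 1: the weight.** The polynomial $\varphi(x)-x$ has no real zero, so it has even degree and constant sign. Since $\deg\varphi\ge2$, the polynomial $\varphi(x)+x$ has the same leading term. It is therefore bounded below if that sign is positive, and bounded above if it is negative. So we can choose $c$ such that $\varphi(x)+x-2c$ has the same strict sign as $\varphi(x)-x$ everywhere. Then
$$V(\varphi(x))-V(x)=(\varphi(x)-x)\,(\varphi(x)+x-2c)>0 .$$
Hence the continuous function $\log V(\varphi(x))/\log V(x)$ is everywhere greater than $1$. It tends to $\deg\varphi\ge2$ as $|x|\to\infty$, so its infimum $\theta$ is also greater than $1$. Thus
$$V\circ\varphi\ge V^\theta,\qquad\theta>1.\tag{1}$$

**Step 2: the contraction.** Let $T=C_{\psi,\varphi}$ and fix $m$. Repeated use of the rule
$$\big(a\cdot(g\circ\varphi)\big)'=a'\cdot(g\circ\varphi)+a\varphi'\cdot(g'\circ\varphi)$$
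gives $(Tf)^{(j)}=\sum_{k\le j}a_{jk}\cdot(f^{(k)}\circ\varphi)$, with coefficients $a_{jk}\in\mathscr O_M$ independent of $f$. Because $V\ge2$, every polynomially bounded function is bounded by a power of $V$, with no constant in front. So there is $q$, independent of $f$, with
$$J_m(Tf)\le V^q\cdot(J_mf)\circ\varphi.\tag{2}$$
For all large $p$ we have $p+q\le\theta p-1$. Using (2), then $V\ge2$, then (1), we get
$$V^pJ_m(Tf)\le V^{p+q}\cdot(J_mf)\circ\varphi\le\tfrac12V^{\theta p}\cdot(J_mf)\circ\varphi\le\tfrac12\,(V^pJ_mf)\circ\varphi.\tag{3}$$
Taking suprema proves the theorem. ∎

Estimate (2) holds for any $c$, whether or not $\varphi$ has fixed points. Since $V/(V\circ\varphi)$ is bounded, it also shows that all operators in Theorem 1 act continuously on $\mathscr S$.

### Proof of Theorem 1

**Condition (a) implies all the others.** Let $T=C_{\psi,\varphi}$ with $\psi\in\mathscr O_M$. By Theorem 2, for all $m$ and all $p\ge p_m$,
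$$\|T^nf\|_{m,p}\le2^{-n}\|f\|_{m,p},\qquad\|T_{[n]}f\|_{m,p}\le\tfrac1n\|f\|_{m,p}.$$
These norms define the topology of $\mathscr S$. So the powers of $T$ are equicontinuous, and both $T^n$ and $T_{[n]}$ tend to $0$ in $\mathcal L_b(\mathscr S)$. This gives (f)–(h), and the choice $\psi=1$ gives (b)–(e).

**Each of the others implies (a).** Each of (b)–(h), with $\psi=1$ in (f)–(h), implies that for every $f\in\mathscr S$ the means
$$g_n=\frac1n\sum_{k=1}^nf\circ\varphi_k$$
form a bounded sequence in $\mathscr S$. In particular $\sup_n\|g_n'\|_\infty<\infty$, so the $g_n$ have a common Lipschitz constant.

Choose $R>0$ with $|\varphi(x)|\ge2|x|$ for $|x|>R$, and take $f\in C_c^\infty(\mathbb R)$ equal to $1$ on $[-R,R]$. Let
$$K=\{x:\ |\varphi_k(x)|\le R\text{ for all }k\ge0\}.$$
If $x\in K$, then $f(\varphi_k(x))=1$ for all $k$. If $x\notin K$, then $|\varphi_k(x)|\to\infty$, so $f(\varphi_k(x))=0$ for large $k$. Thus $g_n\to\mathbf 1_K$ pointwise.

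It follows that $\mathbf 1_K$ is Lipschitz, hence constant. As $K$ is bounded, it is empty. So every orbit tends to infinity in modulus, and $\varphi$ has no fixed point. ∎

**Example.** For $\varphi(x)=x^2+1$, inequality (1) holds with $c=0$ and $\theta=3/2$. Indeed, with $t=x^2$,
$$(V\circ\varphi)^2-V^3=(t^2+2t+3)^2-(t+2)^3=t^4+3t^3+4t^2+1>0.$$

**Remark.** The proof also gives a doubly exponential rate in (g). Iterating (1) gives $V\circ\varphi_n\ge2^{\theta^n}$, and iterating (3) gives $V^pJ_m(T^nf)\le(V^pJ_mf)\circ\varphi_n$. Hence, for all large $p$,
$$\|T^nf\|_{m,p}\le2^{-\theta^n}\|f\|_{m,p+1}\qquad(f\in\mathscr S,\ n\ge1).$$

## 3. Complements

Nothing in this section is needed for Theorem 1. We first account for the clause removed by the erratum. We then show that the same contraction argument proves two other results of [1].

On $\mathbb R^d$ write $J_mf=\max_{|\alpha|\le m}|\partial^\alpha f|$. The following lemma is a form of [1, Theorem 2.2]. Its proof is the one in [2, Section 1], included for completeness.

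**Lemma 3.** *Let $\psi:\mathbb R^d\to\mathbb C$ and $\varphi:\mathbb R^d\to\mathbb R^d$ be smooth, and suppose that $T=C_{\psi,\varphi}$ maps $\mathscr S(\mathbb R^d)$ into itself. For all $m,r\in\mathbb N_0$ there are $C,q$ such that, for all smooth $f$ and all $x$,*
$$(1+|x|)^rJ_m(Tf)(x)\le C\,(1+|\varphi(x)|)^q\,J_mf(\varphi(x)).\tag{4}$$
*In particular, $T$ is continuous.*

*Proof.* As in Step 2, we have $\partial^\alpha(Tf)=\sum_{|\lambda|\le|\alpha|}a_{\alpha\lambda}\cdot(\partial^\lambda f)\circ\varphi$ with smooth coefficients. The functionals
$$f\mapsto(1+|x|)^r\partial^\alpha(Tf)(x)\qquad(x\in\mathbb R^d,\ |\alpha|\le m)$$
are continuous on $\mathscr S(\mathbb R^d)$ and pointwise bounded. By the uniform boundedness principle, they are all dominated by one norm $C_0\sup_y(1+|y|)^qJ_qf(y)$.

Fix $\chi\in C_c^\infty(\mathbb R^d)$ equal to $1$ near $0$. Testing on
$$f(y)=\chi(y-\varphi(x))\,(y-\varphi(x))^\lambda/\lambda!$$
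gives $(1+|x|)^r|a_{\alpha\lambda}(x)|\le C_1(1+|\varphi(x)|)^q$, with $C_1$ independent of $x$. Summing over $\lambda$ gives (4). ∎

### Weights of small decay

In [1], $\psi$ is called *of small decay with respect to $\varphi$* if, for some $k>0$,
$$\inf_{|x|\ge k}(1+|x|)^k(1+|\varphi(x)|)^k|\psi(x)|>0.$$

Let $\varphi$ be as in Theorem 1. If $\psi$ is smooth and $C_{\psi,\varphi}$ maps $\mathscr S$ into itself, then (4) with $f\equiv1$ shows that $\psi\in\mathscr O_M$. So Theorem 1 covers every smooth weight for which the operator is defined on $\mathscr S$.

The weight $e^{x^2}$ is of small decay but is not in $\mathscr O_M$, so the original clause cannot hold without restriction. It does hold when restricted to the weights of small decay for which the operator acts on $\mathscr S$. Indeed, that class contains $1$ and lies in $\mathscr O_M$, which is all that Section 2 uses.

### Other symbols and higher dimensions

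**Proposition 4.** *Let $T=C_{\psi,\varphi}$ be as in Lemma 3. Suppose there are $N\ge1$ and $\theta>1$ such that*
$$|y|\ge2\quad\text{and}\quad|\varphi(y)|\ge|y|^\theta\qquad\text{for all }y\in X:=\varphi_N(\mathbb R^d).$$
*Then $T$ is power bounded and uniformly mean ergodic, and $T^n\to0$ in $\mathcal L_b(\mathscr S(\mathbb R^d))$.*

*Proof.* Fix $m$ and $r$, and consider the continuous seminorms $[f]_p=\sup_{y\in X}|y|^pJ_mf(y)$. Since $\varphi(X)\subset X$, we have $|\varphi|\ge2$ on $X$. So (4) gives an exponent $q$ with $J_m(Tf)\le|\varphi|^q\cdot(J_mf)\circ\varphi$ on $X$. For all large $p$ we have $p/\theta+q\le p-1$, and then
$$|y|^pJ_m(Tf)(y)\le|\varphi(y)|^{p-1}J_mf(\varphi(y))\le\tfrac12[f]_p\qquad(y\in X).$$
Thus $[Tf]_p\le\frac12[f]_p$.

The operator $T^N$ is a weighted composition operator whose symbol $\varphi_N$ takes values in $X$. Applying (4) to it, we get for large $p$
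$$\sup_x\,(1+|x|)^rJ_m(T^{N+n}f)(x)\le C[T^nf]_p\le C2^{-n}[f]_p,$$
with $C$ independent of $n$ and $f$. All three conclusions follow. ∎

**The exponential example.** In [1, Example 4.9], power boundedness of $C_{\exp,\exp}$ is proved by a long induction on derivatives of iterated exponentials. It also follows from Proposition 4. Each derivative of $e^xf(e^x)$ is a linear combination of terms $e^{(k+1)x}f^{(k)}(e^x)$. For $f\in\mathscr S$ these decrease rapidly as $x\to\pm\infty$, so the operator acts on $\mathscr S$. Now take $N=3$, $X=(e,\infty)$ and $\theta=2$.

**The multivariate theorem.** Theorem 5.8 of [1], as corrected in [2], assumes that:

- $C_\varphi$ acts on $\mathscr S(\mathbb R^d)$;
- some iterate $\varphi_{n_0}$ has no zero;
- $|\varphi_n|^2=o(|\varphi_{n+1}|)$ uniformly on $\mathbb R^d$ as $n\to\infty$.

It concludes that $C_\varphi$ is power bounded if and only if $C_{\psi,\varphi}$ is power bounded for every $\psi\in\mathscr O_M(\mathbb R^d)$. Proposition 4 shows that under these hypotheses both statements always hold.

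To see this, apply (4) to $C_\varphi$ with $f\equiv1$, $m=0$ and $r=1$. It shows that $|\varphi(x)|\to\infty$ as $|x|\to\infty$, and so the same is true of $\varphi_{n_0}$. Hence $\delta=\inf|\varphi_{n_0}|>0$, and $|\varphi_n|\ge\delta$ for all $n\ge n_0$. The third hypothesis then gives
$$|\varphi_{n+1}|\ge\max\{2,|\varphi_n|^2\}$$
for all large $n$. Since $C_{\psi,\varphi}$ acts on $\mathscr S(\mathbb R^d)$ for every $\psi\in\mathscr O_M(\mathbb R^d)$, Proposition 4 applies with $\theta=2$ and $N$ large.
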